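# The Last Pass of Three-Increment Shellsort

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janson and Knuth showed that a random permutation retains $\psi(h,g)n+O(g^3h^2)$ inversions, on average, after it has been $h$-sorted and $g$-sorted. We find the next term: the average is $\psi(h,g)n-\kappa(h,g)+O(g^5h^{5/2}/n)$, where $\kappa(h,g)$ is independent of $n$ and asymptotic to a positive constant times $g^3h^{3/2}$. We prove their conjectured error bound $O(g^3h^{3/2})$ and show that it is optimal. Their second conjecture, that the average never exceeds $\psi(h,g)n$, is proved for every $n$ and all but finitely many pairs $(h,g)$.

&nbsp;

To $h$-sort an array is to sort each of the $h$ subarrays whose positions are congruent modulo $h$. Shellsort with increments $(h,g,1)$ performs an $h$-sort and a $g$-sort, then removes the surviving inversions by straight insertion. Let $I=I(n,h,g)$ be the average number of these inversions for a random permutation of $n$ elements. Throughout, $g,h\ge2$ are relatively prime, and either may be the larger. Implied constants are absolute unless a subscript indicates otherwise.

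Yao [11] proved that $I$ is asymptotically linear in $n$. Janson and Knuth [6] identified the slope as
$$\psi=\psi(h,g)=\frac12\sum_{d=1}^{g-1}\mathrm E\,\bigl|Z(h-1,d/g)-a_d\bigr|,\qquad a_d=\lfloor hd/g\rfloor, \tag{0.1}$$
where $Z(m,p)$ denotes a binomial variable, and they proved that
$$I=\psi n+O(g^3h^2). \tag{0.2}$$
They made two conjectures [6, §10]: that the error is $O(g^3h^{3/2})$, and that $I\le\psi n$ always.

Smythe and Wellner [9] later studied the increments $(3,2,1)$ in detail, and Vitányi [10] considered lower bounds for the total cost. Recent work of Du and Wan [3] and of Pang [8] reaches average cost $O(n\log n)$ with a growing number of passes. We know of no earlier improvement of (0.2).

We will show that
$$\psi n-I=\Theta\bigl(g\sqrt h\,\min(n,g^2h)\bigr)\qquad\text{for all } n\ge1. \tag{0.3}$$
The upper bound on $|\psi n-I|$ holds for every pair $(h,g)$, which proves the first conjecture. The positive lower bound holds outside a finite set of pairs. This proves the second conjecture for all other pairs; we have not settled it on the finite set. For every pair we will also obtain
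$$I=\psi n-\kappa(h,g)+O(g^5h^{5/2}/n), \tag{0.4}$$
where $\kappa(h,g)\sim\gamma g^3h^{3/2}$ as $g,h\to\infty$, with an explicit constant $\gamma>0$.

As in [6], we describe the inversions by $h$ independent walkers on a cycle of length $g$, and compare the walkers with uniformly distributed ones. The new ingredient is that the walkers start evenly spaced and remain evenly spaced, in a strong sense, at all later times. This makes their deviations from uniformity cancel. It also makes certain polynomials interlace, which controls the sign of the error when $h$ is small.

Sections 1 and 2 set up the model, and section 3 proves the balance property. Section 4 bounds the size of the error, and sections 5–8 determine its sign. Sections 9 and 10 treat the constant term. Section 11 describes what is left open.

## 1. Walkers on a cycle

Let $X_0,\dots,X_{n-1}$ be distinct keys. For $0\le k<h$, *chain* $k$ consists of the positions congruent to $k$ modulo $h$. Its length is
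$$m_k=m+[k<\rho],\qquad m=\lfloor n/h\rfloor,\quad \rho=n\bmod h .$$
Let $Y_k(t)$ be the number of keys less than $t$ in chain $k$. At "time" $t$, *walker* $k$ occupies the site
$$U_k(t)=u_k+Y_k(t)\in\mathbb Z_g,\qquad\text{where } hu_k\equiv k\pmod g .$$

For a configuration $U=(U_0,\dots,U_{h-1})$, let $N(v,d)$ be the number of walkers on the arc $\{v+1,\dots,v+d\}$, and put
$$C_k(U)=\sum_{d=1}^{g-1}\bigl|N(U_k,d)-a_d\bigr|. \tag{1.1}$$
Walker $k$ itself is never counted in this sum. The following is a rotation-invariant form of [6, Lemma 1].

**Lemma 1.** *After $h$-sorting and $g$-sorting, the key $X_l$ belongs to exactly $C_k(U(X_l))$ inversions, where $k=l\bmod h$.*

**Proof.** Call the keys less than $t=X_l$ small. Let $A$ consist of the negative integers together with the positions of the small keys after the $h$-sort. Then $A+h$ is the disjoint union of $A$ and the $h$ integers $i+hY_i(t)$, $0\le i<h$.

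The $g$-sort pushes the part of $A$ in each residue class $j\in\mathbb Z_g$ down to an initial segment of that class. Let $P_j$ be the first integer of class $j$ left vacant. Applying the same operation to $A+h$ gives
$$P_j+h=P_{j+h}+g\,\#\{i: hU_i=j+h\}.$$
Summing $d$ such relations yields
$$P_{hv}-P_{h(v+d)}=gN(v,d)-hd. \tag{1.2}$$

The $h$-sort puts $X_l$ at position $k+hY_k(t)$, so the $g$-sort puts it at $P_j$ with $j=hU_k$. Its inversions with the class $j'=j+hd$ come from the positions $q\equiv j'$ with $P_{j'}\le q<P_j$ or $P_j<q<P_{j'}$. Since $hd/g$ is not an integer for $0<d<g$, (1.2) shows that there are $|N(U_k,d)-a_d|$ such positions. There are no inversions within class $j$. ∎

For example, let $h=4$ and $g=3$. The two passes turn $(7,2,8,3,5,6,1,4)$ into $(3,2,1,5,4,6,8,7)$. The key 3 comes from chain 3, and at its time $U=(0,2,0,0)$. Thus (1.1) gives $|0-1|+|1-2|=2$ inversions.

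## 2. Random keys

Let the keys be independent and uniform on $[0,1]$. Condition on the event that a given key of chain $k$ equals $t$. The $Y_i(t)$ are then independent, with law $Z(m_i,t)$ for $i\ne k$ and $Z(m_k-1,t)$ for $i=k$. Let $W_k(t)$ be the resulting expectation of $C_k(U)$, and put
$$W(t)=\frac1n\sum_k m_kW_k(t),$$
omitting empty chains.

Lemma 1 gives $2I=n\int_0^1W(t)\,dt$. Reversing the array and replacing each key $X$ by $1-X$ commutes with both passes and preserves inversions. Hence $W(t)=W(1-t)$, and
$$\psi n-I=n\int_0^{1/2}\bigl(2\psi-W(t)\bigr)\,dt. \tag{2.1}$$

If the walkers were independent and uniform, the expectation of $C_k$ would be exactly $2\psi$. We note that
$$\psi=\Theta(g\sqrt h\,). \tag{2.2}$$
Indeed, each term of (0.1) is $O(\sqrt h)$. At least $g/4$ terms have $\frac14\le d/g\le\frac34$. Each of those is at least $\frac12\mathrm E|Z-Z'|$, where $Z'$ is an independent copy of $Z$, and this is $\Omega(\sqrt h)$ by Hölder's inequality and the second and fourth moments.

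From now on $0\le t\le\frac12$, and we write
$$\tau=\frac n{g^2h},\qquad \theta=\tau t(1-t),\qquad\text{so that}\quad \tfrac12\tau t\le\theta\le\tau t .$$
Let $\mu_\infty$ be the uniform law on $\mathbb Z_g$, and let $\|\cdot\|$ be the $\ell^1$ norm. The next estimate is essentially [6, Lemma 3].

**Lemma 2.** *Let $Y$ be binomial or Poisson with variance $\xi g^2$, and let $\mu$ be the law of $Y\bmod g$. Its Fourier coefficients satisfy $|\hat\mu(j)|\le e^{-8j^2\xi}$ for $|j|\le g/2$. Moreover*
$$\|\mu-\mu_\infty\|=O(e^{-8\xi}),\qquad \max_v\mu(v)=O\bigl((1+\xi^{-1/2})/g\bigr).$$

**Proof.** We have $|1-t+te^{2\pi ij/g}|^2=1-4t(1-t)\sin^2(\pi j/g)$. Hence $|\hat\mu(j)|\le\exp(-2\xi g^2\sin^2(\pi j/g))$ in the binomial case, and equality holds in the Poisson case. Now use $|\sin(\pi j/g)|\ge2|j|/g$.

Fourier inversion gives $|g\mu(v)-1|\le2\sum_{j\ge1}e^{-8j^2\xi}$. Both remaining bounds follow, the first being trivial when $\xi<1$. ∎

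Each binomial variable $Y_i$ above has $n/h+O(1)$ trials, so $\xi=\theta+O(1)$. Thus every walker is within $O(e^{-8\theta})$ of being uniform.

## 3. Balance

Fix $t$ and $d$, and put $s=d/g$. Give every $Y_i$ the law $Z(m_i,t)$, and let
$$p_i(v)=\Pr\bigl[U_i\in\{v+1,\dots,v+d\}\bigr].$$

**Lemma 3.** *For every real $c$, the count $\#\{i:p_i(v)>c\}$ varies by at most $1$ as $v$ runs through $\mathbb Z_g$.*

**Proof.** Call a cyclic sequence *unimodal* if, for every $c$, its terms greater than $c$ occupy an arc, possibly empty or full. This property survives deleting terms. It also survives inserting between two neighbors any value that lies weakly between them.

Let $f_M(u)=\Pr[u+Z(M,t)\in\{1,\dots,d\}]$ for $u\in\mathbb Z_g$. Then $f_0$ is unimodal, and
$$f_{M+1}(u)=(1-t)f_M(u)+tf_M(u+1).$$
By induction every $f_M$ is unimodal, and so is the interleaved sequence $\dots,f_M(u),f_{M+1}(u),f_M(u+1),\dots$.

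Write each $x\in\mathbb Z_{gh}$ as $x=hu-i$ with $u\in\mathbb Z_g$ and $0\le i<h$, and define $p(x)=f_{m_i}(u)$. As $x$ increases, this sequence takes the value $f_m(u)$ exactly $h-\rho$ times, then the value $f_{m+1}(u)$ exactly $\rho$ times, and then passes to $u+1$. So $p$ is unimodal on $\mathbb Z_{gh}$.

Finally, $p_i(v)=p\bigl(h(u_i-v)-i\bigr)$. For fixed $v$ these $h$ arguments are distinct modulo $h$ and all congruent to $-hv$ modulo $g$. They therefore form one whole residue class modulo $g$. An arc of $L$ points of $\mathbb Z_{gh}$ meets each such class in $\lfloor L/g\rfloor$ or $\lceil L/g\rceil$ points. ∎

Given $U_k=v$, the count $N(U_k,d)$ is a sum of independent indicators with parameters $p_i(v)$, $i\ne k$. Call this sum $Q$, and put
$$\sigma_d^2=\frac1g\sum_{v}\sum_{i=0}^{h-1}p_i(v)\bigl(1-p_i(v)\bigr).$$

**Corollary.** *For all $k$ and $v$,*
$$\mathrm E\,Q=(h-1)s+O(e^{-8\theta}),\qquad \operatorname{Var}Q=\sigma_d^2+O(1). \tag{3.1}$$
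*Furthermore*
$$\sigma_d^2=O(h\sqrt\theta\,),\qquad\text{and}\qquad \sigma_d^2=\Omega\bigl(hs(1-s)\min(1,\theta)\bigr)\ \text{ if } n\ge h. \tag{3.2}$$

**Proof.** By Lemma 2, all the $p_i(v)$ lie in an interval of length $O(e^{-8\theta})$ containing $s$. Integrating the count in Lemma 3 with respect to $c$ shows that $\sum_ip_i(v)$ is within $O(e^{-8\theta})$ of its average over $v$, which is $hs$. Integrating against $2c\,dc$ shows that $\sum_ip_i(v)^2$ is within 1 of its average. Removing the terms with $i=k$ gives (3.1).

Let $\mu$ be the law of $Y_i\bmod g$, and let $\xi_i=\operatorname{Var}Y_i/g^2$. By Parseval's identity,
$$\frac1g\sum_vp_i(v)\bigl(1-p_i(v)\bigr)=\sum_{\substack{-g/2<j\le g/2\\ j\ne0}}\frac{\sin^2\pi js}{g^2\sin^2(\pi j/g)}\,\bigl(1-|\hat\mu(j)|^2\bigr). \tag{3.3}$$
The fractions on the right sum to $s(1-s)$, and the $j$th is at most $1/(4j^2)$. Also
$$1-e^{-16\xi_i}\le1-|\hat\mu(j)|^2\le\min(1,4\pi^2j^2\xi_i),$$
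by Lemma 2 and the inequality $1-\cos x\le x^2/2$.

Thus (3.3) is $O(\sqrt{\xi_i})$, and the upper bound in (3.2) follows from $\sum_i\xi_i=h\theta$. The lower bound follows because $\xi_i\ge\theta/2$ when $n\ge h$. ∎

## 4. The size of the error

Let $w_k(v)=\sum_d\mathrm E|Q-a_d|$ be the expectation of $C_k$ given $U_k=v$. Both $W_k(t)$ and $W(t)$ are averages of these numbers. We couple the walkers to uniform ones as in [6], but now the individual discrepancies cancel.

**Lemma 4.** *For all $k$ and $v$ we have $w_k(v)=2\psi+O(\psi e^{-4\theta})$.*

**Proof.** Take independent uniform variables $\eta_i\in[0,1]$, and write
$$Q=\sum_{i\ne k}[\eta_i<p_i(v)],\qquad Q^*=\sum_{i\ne k}[\eta_i<s].$$
Then $Q^*$ has the law $Z(h-1,s)$. The difference $Q-Q^*$ has mean $O(e^{-8\theta})$ by (3.1). Its variance is at most $\sum_i|p_i(v)-s|=O(he^{-8\theta})$. Hence $\mathrm E|Q-Q^*|=O(\sqrt h\,e^{-4\theta})$. Sum over $d$ and use (2.2). ∎

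**Theorem 1.** *For all $n\ge1$ and all relatively prime $g,h\ge2$,*
$$I=\psi n+O\bigl(g\sqrt h\,\min(n,g^2h)\bigr).$$
*In particular, the error is $O(g^3h^{3/2})$.*

**Proof.** Insert Lemma 4 into (2.1), and observe that $\int_0^{1/2}e^{-2\tau t}\,dt\le\min(1,1/\tau)$. ∎

As Janson and Knuth pointed out, this bound combines with their analysis of the first two passes [6, Theorem 2] to give total average cost $O(n^{3/2})$ when $h=\Theta(n^{1/2})$ and $g=\Theta(n^{1/4})$.

## 5. Many walkers

To find the sign of (2.1), we will show that $W$ is far below $2\psi$ at early times and is never much above it. The main tool is a theorem of Hoeffding [5, Theorem 3]: *if $S$ is a sum of $M$ independent indicators, $\mathrm E\,S=Mp$, and $F$ is convex, then*
$$\mathrm E\,F(S)\le\mathrm E\,F(Z(M,p)). \tag{5.1}$$

**Lemma 5.** *We have $W=O\bigl(g+g\sqrt h\,\theta^{1/4}\bigr)$ and $W\le2\psi+O(g)$.*

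**Proof.** By (3.1) and (3.2), $Q$ has mean $a_d+O(1)$ and variance $O(1+h\sqrt\theta)$. This gives the first bound.

For the second, write $\mathrm E\,Q=(h-1)p$. Then (5.1) and the monotone coupling of binomial variables give
$$\mathrm E|Q-a_d|\le\mathrm E|Z(h-1,p)-a_d|\le\mathrm E|Z(h-1,s)-a_d|+(h-1)|p-s|.$$
The last term is $O(1)$ by (3.1). Sum over $d$. ∎

## 6. Interlacing

When $h$ is bounded, the terms $O(g)$ in Lemma 5 are as large as $\psi$ itself, so we need an inequality that loses nothing. A mixture of sums of independent indicators is not usually such a sum. Balance makes it one in our case.

**Lemma 6.** *Let every $Y_i$ have the law $Z(m_i,t)$, and let $\mathbf v$ be an independent uniform site. For $0<d<g$, the count $N(\mathbf v,d)$ is distributed as a sum of $h$ independent indicators. Consequently*
$$\mathrm E\,F\bigl(N(\mathbf v,d)\bigr)\le\mathrm E\,F\bigl(Z(h,d/g)\bigr)\qquad\text{for every convex } F. \tag{6.1}$$

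**Proof.** Arrange the $p_i(v)$ in order as $q_1(v)\ge\dots\ge q_h(v)$. Lemma 3 with $c=q_i(v')$ shows that $q_{i+1}(v)\le q_i(v')$ for all $v$ and $v'$. Hence there are numbers $1=c_0\ge c_1\ge\dots\ge c_h=0$ such that
$$c_{i-1}\ge q_i(v)\ge c_i\qquad\text{for all } i \text{ and } v.$$

Now we use the standard argument for polynomials with a common interlacing [2; 4; 7]. Subtract $(2i-1)\varepsilon$ from $q_i(v)$ and $2i\varepsilon$ from $c_i$, so that the inequalities become strict. Each polynomial $\prod_i(y-q_i(v))$ then has sign $(-1)^i$ at $c_i$. Their average has the same signs, so it has a root in each of the $h$ intervals.

Letting $\varepsilon\to0$, we find numbers $p_i^*\in[0,1]$ with
$$\frac1g\sum_v\prod_i\bigl(y-p_i(v)\bigr)=\prod_i(y-p_i^*).$$
Set $y=1/(1-z)$ and multiply by $(1-z)^h$. The result says that the generating function of $N(\mathbf v,d)$ is $\prod_i(1-p_i^*+p_i^*z)$. Its mean is $hd/g$, so (5.1) applies. ∎

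## 7. Few walkers

The arcs in (1.1) begin at a walker, whereas those in Lemma 6 begin at a uniform site. A double counting argument connects the two when collisions between walkers are rare.

**Lemma 7.** *Fix $h$ and $\theta_0>0$. We have $W=O_h(1+g\sqrt\theta\,)$. If $g$ is sufficiently large, we also have $W\le2\psi+O_{h,\theta_0}(1)$ whenever $\theta\ge\theta_0$.*

**Proof.** Let $e_1\le\dots\le e_{h-1}$ be the forward distances from walker $k$ to the others, counting a walker on the same site at distance $g$. Put $b_r=\lceil rg/h\rceil$. For $0<d<g$,
$$N(U_k,d)\ge r\iff e_r\le d,\qquad a_d\ge r\iff b_r\le d.$$
Interchanging the order of summation in (1.1) therefore gives
$$C_k=\sum_{r=1}^{h-1}|e_r-b_r|\le gh. \tag{7.1}$$

The starting sites $u_i$ are the numbers $\lceil jg/h\rceil$, $0\le j<h$, in some order. Put $R=1+\max_i|Y_i-nt/h|$. Each walker is then within $R$ of its own vertex of a regular $h$-gon in $\mathbb R/g\mathbb Z$.

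If $R<g/(2h)$, the walkers occupy distinct sites in their original cyclic order, so $|e_r-b_r|\le2R+1$. Otherwise $|e_r-b_r|\le g\le2hR$. Thus $C_k=O_h(R)$. Since $\mathrm E\,R=O_h(1+g\sqrt\theta\,)$, the first assertion follows.

Now let $\theta\ge\theta_0$, and allow constants to depend on $h$ and $\theta_0$. We have $n/h\ge4\theta_0g^2$. So for large $g$ every $Y_i$ has variance at least $\theta_0g^2/2$. By Lemma 2, the probability that some two walkers are within distance 1 of each other is $O(1/g)$.

Outside that event, an extra step of walker $k$ changes (7.1) by at most $h$. Hence we may give $Y_k$ the law $Z(m_k,t)$ at a cost of $O(1)$ in $W_k$. Since $m_k/n=1/h+O(1/n)$, we obtain
$$hW=\mathrm E\sum_kC_k+O(1),$$
where the walkers now have the distribution used in Lemma 6.

Lift the configuration to a nondecreasing sequence of integers $x_i$ with $x_{i+h}=x_i+g$, and define
$$T=\sum_{r=1}^{h-1}\sum_{i=1}^h|x_{i+r}-x_i-b_r|.$$
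Always $T=O(g)$, and $T=\sum_kC_k$ when the walkers occupy distinct sites. Thus $hW=\mathrm E\,T+O(1)$. For the same reason $2h\psi=\mathrm E^*T+O(1)$, where $\mathrm E^*$ refers to independent uniform walkers.

It remains to prove that $\mathrm E\,T\le\mathrm E^*T$. We may assume $g\ge h$, so that $0<b_r<g$. Count the pairs $(v,i)$ with $v<x_i$ and $x_{i+r}\le v+b_r$, modulo the shift $(v,i)\mapsto(v+g,i+h)$. Counting first by $i$ and then by $v$ gives
$$\sum_{i=1}^h\bigl(b_r-(x_{i+r}-x_i)\bigr)^+=\sum_{v\in\mathbb Z_g}\bigl(N(v,b_r)-r\bigr)^+.$$
Since $\sum_i(x_{i+r}-x_i)=rg$ and $|y|=y+2(-y)^+$, it follows that
$$T=\sum_{r=1}^{h-1}\Bigl(rg-hb_r+2\sum_{v\in\mathbb Z_g}\bigl(N(v,b_r)-r\bigr)^+\Bigr).$$
Apply (6.1) to each inner sum. ∎

## 8. The sign of the error

**Theorem 2.** *There is an absolute constant $K$ such that, whenever $g,h\ge2$ are relatively prime and $\max(g,h)\ge K$,*
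$$I\le\psi n-K^{-1}g\sqrt h\,\min(n,g^2h)\qquad\text{for every } n\ge1.$$

**Proof.** By Lemma 4 there is an absolute constant $B$ with $W-2\psi\le B\psi e^{-4\theta}$. Suppose that, for some $\theta_0\in(0,1]$,
$$W\le\psi\quad\text{when }\theta\le\theta_0,\qquad W-2\psi\le\frac{\theta_0^2}{4B}\,\psi\quad\text{when }\theta\ge\theta_0. \tag{8.1}$$
Taking the geometric mean of the two upper bounds on $W-2\psi$, we get at all times
$$2\psi-W\ge\psi\,[\theta\le\theta_0]-\tfrac12\theta_0\psi\,e^{-2\theta}.$$

Put $\ell=\min(\frac12,1/\tau)$. The set of $t\in[0,\frac12]$ with $\theta\le\theta_0$ has measure at least $\theta_0\ell$, while $\int_0^{1/2}e^{-2\theta}dt\le\ell$. Hence (2.1) gives
$$\psi n-I\ge\tfrac12\theta_0\,\psi n\ell=\Omega\bigl(\theta_0\,g\sqrt h\,\min(n,g^2h)\bigr).$$

We now verify (8.1). Lemma 5 and (2.2) give
$$W/\psi=O(h^{-1/2}+\theta^{1/4}),\qquad W/\psi\le2+O(h^{-1/2}).$$
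So there are absolute constants $\theta_0$ and $h_0$ such that (8.1) holds for all $h\ge h_0$ and all $g$.

For each $h<h_0$, Lemma 7 gives $W/\psi=O_h(g^{-1}+\sqrt\theta\,)$. Choose $\theta_0=\theta_0(h)$ so that the first half of (8.1) holds for large $g$. Lemma 7 also gives $W/\psi\le2+O_h(1/g)$ for $\theta\ge\theta_0$, so the second half holds for large $g$ too.

Only finitely many values of $\theta_0$ have been used, and only finitely many pairs have been excluded. ∎

**Corollary.** *We have $I\le\psi n+O(1)$, uniformly in $n$, $h$, and $g$.*

**Proof.** Apply Theorem 1 to the pairs not covered by Theorem 2. ∎

## 9. The constant term

When $n$ is large, the integral (2.1) is concentrated near $t=0$, where binomial variables are nearly Poisson. Let $W_k^\circ(\lambda)$ be the expectation of $C_k(U)$ when $U_i=u_i+Y_i$ and the $Y_i$ are independent Poisson variables of mean $\lambda$. We mark other quantities in this model with a circle as well.

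The Poisson model is the limit of the previous one when $n=Mh$, $t=\lambda/M$, and $M\to\infty$. Hence (3.1)–(3.3) and Lemma 4 hold for it, with $\lambda/g^2$ in place of $\theta$. In particular,
$$\kappa(h,g)=\sum_{k=0}^{h-1}\int_0^\infty\bigl(2\psi-W_k^\circ(\lambda)\bigr)\,d\lambda \tag{9.1}$$
converges absolutely and is $O(g^3h^{3/2})$.

**Lemma 8.** *If $\tau\ge1$, $0<t\le\frac12$, and $\lambda=nt/h$, then*
$$W_k(t)=W_k^\circ(\lambda)+O\bigl(\psi\,t\,(1+\theta^{-1/2})\,e^{-4\theta}\bigr).$$

**Proof.** Put $\epsilon=te^{-4\theta}$, and note that $\lambda/g^2\ge\theta$. Let $\mu_M$ and $\nu_\lambda$ be the laws modulo $g$ of $Z(M,t)$ and of a Poisson variable with mean $\lambda$. We first show that
$$\|\mu_M-\nu_\lambda\|=O(\epsilon)\qquad\text{when } |M-n/h|\le2. \tag{9.2}$$

Split $M=M_1+M_2$ as evenly as possible. The total variation distance between $Z(M_j,t)$ and a Poisson variable of the same mean is at most $t$ [1]. That mean is $\lambda/2+O(t)$, so $\|\mu_{M_j}-\nu_{\lambda/2}\|=O(t)$. Now (9.2) follows from Lemma 2 and the identity
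$$\mu_M-\nu_\lambda=(\mu_{M_1}-\nu_{\lambda/2})*(\mu_{M_2}-\mu_\infty)+(\nu_{\lambda/2}-\mu_\infty)*(\mu_{M_2}-\nu_{\lambda/2}).$$

Fix $d$ and $v$, and put $\delta_i=p_i(v)-p_i^\circ(v)$. Each $\delta_i$ is $O(\epsilon)$ by (9.2). We claim that their sum is also $O(\epsilon)$.

Let $N_0(y)$ be the count $N(v-y,d)$ in the starting configuration. Let $N_1(y)$ be the same count after the walkers $i<\rho$ have each advanced one step. The occupied sites are then $h^{-1}i$ for $\rho\le i<\rho+h$, which is a rotation of the starting configuration. By Lemma 3 with $t=0$, both $N_0-hs$ and $N_1-hs$ are bounded by 1, and both sum to zero over $y$. Therefore
$$\sum_i\delta_i=\sum_y(\mu_m-\nu_\lambda)(y)\bigl(N_0(y)-hs\bigr)+t\sum_y(\mu_m-\mu_\infty)(y)\bigl(N_1(y)-N_0(y)\bigr)=O(\epsilon).$$

For $0\le\alpha\le1$, let $Q_\alpha$ be a sum of independent indicators with parameters $p_i^\circ(v)+\alpha\delta_i$, $i\ne k$. Let $Q_\alpha^{(i)}$ be the same sum without its $i$th term. Then
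$$\frac{d}{d\alpha}\,\mathrm E|Q_\alpha-a_d|=\sum_{i\ne k}\delta_i\beta_i,\qquad \beta_i=2\Pr[Q_\alpha^{(i)}\ge a_d]-1 .$$
Each $\beta_i$ differs from $2\Pr[Q_\alpha\ge a_d]-1$ by at most $2\Pr[Q^{(i)}_\alpha=a_d-1]$.

A sum of independent indicators with variance $\sigma^2$ has all its atoms $O(1/(1+\sigma))$. This follows by Fourier inversion, since its characteristic function is bounded by $e^{-2\sigma^2\sin^2(x/2)}$. The variance of $Q_\alpha^{(i)}$ is concave in $\alpha$, so (3.1) and (3.2) at the two endpoints give
$$1+\sigma=\Omega\Bigl(\sqrt{hs(1-s)\min(1,\theta)}\Bigr).$$
The derivative above is consequently
$$O(\epsilon)+O\biggl(\frac{\epsilon\sqrt h}{\sqrt{s(1-s)\min(1,\theta)}}\biggr).$$

Since $\sum_d(s(1-s))^{-1/2}=O(g)$, we obtain $w_k(v)-w_k^\circ(v)=O\bigl(\psi\epsilon(1+\theta^{-1/2})\bigr)$. Finally $w_k^\circ(v)=O(\psi)$, so by (9.2) the change in the law of $U_k$ contributes $O(\psi\epsilon)$. ∎

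**Theorem 3.** *For all $n\ge1$ and all relatively prime $g,h\ge2$,*
$$I=\psi n-\kappa(h,g)+O(g^5h^{5/2}/n).$$

**Proof.** The stated error has order $\psi g^2h/\tau$. If $\tau<1$, the result follows from Theorem 1 and the bound on $\kappa$.

Otherwise we apply Lemma 8 in (2.1). Since $\int_0^{1/2}t(1+\theta^{-1/2})e^{-4\theta}dt=O(\tau^{-2})$, we get
$$\psi n-I=\sum_k\frac{m_kh}n\int_0^{n/2h}\bigl(2\psi-W_k^\circ(\lambda)\bigr)\,d\lambda+O(\psi n/\tau^2).$$
The integrands are $O(\psi e^{-4\lambda/g^2})$. Replacing $m_kh/n$ by 1 therefore costs $O(\psi g^2h\cdot h/n)$, and extending the integrals to infinity costs $O(\psi g^2he^{-2\tau})$. All three errors are $O(\psi g^2h/\tau)$. ∎

## 10. Asymptotics

For $0<s<1$ and $\theta>0$, define
$$V(s,\theta)=\frac2{\pi^2}\sum_{j\ge1}\frac{\sin^2\pi js}{j^2}\bigl(1-e^{-4\pi^2j^2\theta}\bigr).$$
Without the last factor this series would equal $s(1-s)$. Hence $0<V(s,\theta)<s(1-s)$.

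**Theorem 4.** *As $g,h\to\infty$ through relatively prime pairs, at any relative rates, $\kappa(h,g)\sim\gamma g^3h^{3/2}$, where*
$$\gamma=\sqrt{\frac2\pi}\int_0^\infty\!\!\int_0^1\Bigl(\sqrt{s(1-s)}-\sqrt{V(s,\theta)}\,\Bigr)\,ds\,d\theta>0 .$$
*If also $n/(g^2h)\to\infty$, then $I=\psi n-(\gamma+o(1))\,g^3h^{3/2}$.*

**Proof.** Work in the Poisson model with $\lambda=g^2\theta$ and $\theta$ fixed, and let $d/g\to s\in(0,1)$. Here $|\hat\mu(j)|^2=e^{-4\lambda\sin^2(\pi j/g)}$. Dominated convergence in (3.3) gives $\sigma_d^2/h\to V(s,\theta)$.

By (3.1), uniformly in $k$ and $v$, the sum $Q$ has mean $a_d+O(1)$ and variance asymptotic to $hV(s,\theta)$. The variables $(Q-a_d)/\sqrt h$ have bounded second moments, so the central limit theorem yields
$$h^{-1/2}\,\mathrm E|Q-a_d|\to\sqrt{2V(s,\theta)/\pi}.$$
Similarly, the $d$th term of the sum in (0.1), divided by $\sqrt h$, tends to $\sqrt{2s(1-s)/\pi}$. These normalized terms are bounded. Hence, uniformly in $k$,
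$$\frac{2\psi-W_k^\circ(g^2\theta)}{g\sqrt h}\to\sqrt{\frac2\pi}\int_0^1\Bigl(\sqrt{s(1-s)}-\sqrt{V(s,\theta)}\,\Bigr)\,ds .$$
The left side is $O(e^{-4\theta})$ by Lemma 4, so we may integrate over $\theta$ in (9.1). The last assertion follows from Theorem 3. ∎

A rough numerical evaluation, not used in the proofs, gives $\gamma\approx0.003$. Since $\psi\sim(\pi h/128)^{1/2}g$, this suggests a shortfall of about two percent when $n=g^2h$. The experiments in [6, §10] show a shortfall of that size.

## 11. The remaining pairs

The case $(h,g)=(3,2)$, which is studied in [9], shows how sharp these results are. Here $\psi=\frac14$, and $C_k$ is the indicator that the other two walkers $i$ and $j$ share a site. Thus
$$W_k(t)=\tfrac12+\tfrac12(-1)^{i+j}(1-2t)^{n-m_k}.$$
Integration gives
$$\frac n4-I=\frac m{8m+4},\qquad\frac{m+1}{8m+4},\qquad\frac m{8m+12}$$
for $n=3m$, $3m+1$, $3m+2$, respectively.

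So $\kappa(3,2)=\frac18$, and the factor $1/n$ in Theorem 3 cannot be improved. Also $I=\psi n$ when $n=2$. The strict inequality of Theorem 2 therefore does have an exceptional pair, although the second conjecture is true for that pair.

We have not proved $I\le\psi n$ for all pairs with $\max(g,h)<K$, and we have not computed $K$, although the proof is effective. For any one such pair, (9.1) can be evaluated exactly by solving the linear equations of a finite Markov chain. If $\kappa(h,g)$ is positive, Theorem 3 leaves only finitely many $n$ to be checked. A proof for all pairs at once would seem to need a version of Lemma 6 in which the arc begins at a walker.
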